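\documentclass{article}
\title{\bf Classifying expanding maps by means of finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\long\def\symbolfootnote[#1]#2{\begingroup%
\def\thefootnote{\fnsymbol{footnote}}\footnote[#1]{#2}\endgroup}
\usepackage{amssymb}
\usepackage{a4wide}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Aff}{{\rm Aff}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\semi}{{\rtimes}}
\newcommand{\qed}{\hfill {$\Box$}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
\maketitle

\begin{abstract}
The classification of expanding maps of compact manifolds rests on Gromov's theorem on groups of polynomial growth. In this note we give a short proof of the classification which does not use that theorem. We prove it in the strong form due to Dekimpe, where the affine model can be taken on any infra-nilmanifold with the right fundamental group. The growth theorem is replaced by a covering argument and an eigenvalue estimate for one symmetric matrix, both carried out in a finite quotient of the fundamental group.%
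\symbolfootnote[0]{{\bf Keywords:} Expanding map, Infra-nilmanifold, Affine map, Polynomial growth, Finite quotient}%
\symbolfootnote[0]{{\bf MSC 2020:} 37D20, 20F65, 20F34}
\end{abstract}

\section{Introduction}

The topological study of expanding maps was started by M.~Shub (\cite{shub69,shub70}), who related their classification to the question of whether the fundamental group is virtually nilpotent. J.~Franks (\cite{franks}) showed that this group has polynomial growth, and M.~Gromov (\cite{gromov}) proved that all groups of polynomial growth are virtually nilpotent. Later K.~Dekimpe (\cite{dekimpe}) found and repaired an error in the construction of the algebraic model. His main theorem says that a compact manifold with an expanding map has the fundamental group of an infra-nilmanifold, and that the map is topologically conjugate to an expanding affine endomorphism of every such infra-nilmanifold.

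The deep step in this argument is the growth theorem. Gromov's proof uses the solution of Hilbert's fifth problem and the Tits alternative. The later proofs of B.~Kleiner (\cite{kleiner}) and of Y.~Shalom and T.~Tao (\cite{st}) use harmonic functions of polynomial growth, and the short proof of N.~Ozawa (\cite{ozawa}) uses the reduced cohomology of unitary representations. All proofs of the classification that we know of invoke this theorem.

\medskip

The purpose of this note is to prove Dekimpe's theorem (Theorem~\ref{main} below) without it. An expanding map induces an endomorphism $\varphi$ of the fundamental group $\Gamma$. The subgroups $\varphi^n(\Gamma)$ have trivial intersection, and each has the same finite index in the previous one. From this chain we obtain finite quotients of $\Gamma$ in which a ball of large radius fills a fixed proportion of the group, although the radius is less than a quarter of the diameter. Linear algebra then gives representations of bounded dimension with large finite image. These two steps (Lemmas~\ref{quotient} and~\ref{spectral}) take about one page and involve no analysis on infinite groups. The dynamical part also becomes shorter, because there is no need to find a fixed point of the affine model or to exclude the eigenvalue 1 beforehand.

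Apart from textbook facts, we use three classical theorems, due to Mal'cev, Jordan and Wolf. They are stated where they are needed. In particular, no result of \cite{dekimpe,franks,gromov,shub69,shub70} is assumed.

\medskip

Several of the ideas come from earlier work. Lemma~\ref{quotient} adapts I.~Ruzsa's covering argument for abelian groups of bounded exponent (\cite{ruzsa}). Lemma~\ref{spectral} is closest to a theorem of J.R.~Lee and Y.~Makarychev (\cite{lm}). For a finite Cayley graph which is doubling at all scales, they obtain a small representation with large image from an eigenspace of the Laplacian, and then apply Jordan's theorem. We need information at one scale only, and we replace their Poincar\'e inequality by a trace estimate of the kind used by W.T.~Gowers (\cite{gowers}). The induction in Theorem~\ref{nilpotent} is that of Gromov and Tits (\cite{gromov}), with a lemma of J.~Milnor (\cite{milnor}). The statement of that theorem is a special case of Gromov's, and a stronger result for the same class of groups is obtained in \cite[Corollary 1.9 and its context]{emst} from diameter bounds for finite groups. What seems to be new is the short route through Lemma~\ref{quotient}. Finally, Proposition~\ref{model} is known (\cite{lr}, \cite{dekbook}), and Lemmas~\ref{basic} and~\ref{conj} are essentially due to Shub and Franks. We include their proofs, so that the whole argument can be read here.

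\section{Infra-nilmanifolds and affine realizations of groups}

Throughout, $N$ and $N'$ denote connected and simply connected nilpotent Lie groups. For such a group the exponential map is a diffeomorphism, and the connected Lie subgroups are the images of the subalgebras. The group $\Aff(N)=N\semi\Aut(N)$ consists of the maps $x\mapsto n\,\delta(x)$ with $n\in N$ and $\delta\in\Aut(N)$. We call $\delta$ the linear part of such a map and identify $N$ with the normal subgroup of left translations.

An infra-nilmanifold is a quotient $\Gamma\backslash N$, where $\Gamma$ is a torsion free, discrete and uniform subgroup of $N\semi F$ for some finite $F\subseteq\Aut(N)$. (Allowing compact $F$ gives the same class, see \cite[Section 2]{dekimpe}.) We give $N$ a left invariant Riemannian metric which is also $F$-invariant, so that $\Gamma$ acts by isometries. If $\alpha\in\Aff(N)$ satisfies $\alpha\Gamma\alpha^{-1}\subseteq\Gamma$, the induced map $\bar\alpha$ of $\Gamma\backslash N$ is called an affine endomorphism.

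\begin{theorem}[Mal'cev, see {\cite[Theorems 2.11 and 2.18]{rag}}]\label{malcev}
Every finitely generated torsion free nilpotent group is a uniform lattice in some $N$. Every homomorphism from a uniform lattice of $N$ to $N'$ extends uniquely to a continuous homomorphism $N\to N'$.
\end{theorem}

The two facts about infra-nilmanifolds that we need both follow from one averaging argument.

\begin{lemma}\label{coset}
Let $\Lambda$ be a uniform lattice of $N$ which is also a normal subgroup of finite index in a group $\Gamma$. Let $\Delta:N\to N'$ be a continuous homomorphism. Suppose that $\Gamma$ acts on $N'$ by affine maps, with each $\lambda\in\Lambda$ acting as left translation by $\Delta(\lambda)$. Then $\Gamma$ preserves a coset $\Delta(N)x$.
\end{lemma}

\noindent\underline{Proof:}
For $\gamma\in\Gamma$, let $c_\gamma\in\Aut(N)$ extend conjugation by $\gamma$ on $\Lambda$. Let $c'_\gamma\in\Aut(N')$ be conjugation by the image of $\gamma$ in $\Aff(N')$, so that $\gamma(yx)=c'_\gamma(y)\gamma(x)$. The homomorphisms $c'_\gamma\Delta$ and $\Delta c_\gamma$ agree on $\Lambda$, hence on $N$. Therefore
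\begin{equation}\label{permute}
\gamma(\Delta(n)x)=\Delta(c_\gamma(n))\,\gamma(x)\qquad(n\in N,\ x\in N').
\end{equation}
So $\Gamma$ permutes the cosets $Hx$ of $H=\Delta(N)$, and $\Lambda$ preserves each of them.

We use induction on $\dim N'$, the case $N'=1$ being trivial. Let $Z$ be the centre of $N'$. Applying the induction hypothesis to $N'/Z$, we find a $\Gamma$-invariant set $HZx$. The cosets $Hzx$ ($z\in Z$) in this set are parametrized by the real vector space $Z/(Z\cap H)$. Choose $z_\gamma\in Z$ with $\gamma(x)\in Hz_\gamma x$. Then $\gamma(Hzx)=Hc'_\gamma(z)z_\gamma x$, so the finite group $\Gamma/\Lambda$ acts affinely on this vector space. The barycentre of an orbit is a fixed point, that is, an invariant coset. \qed

\begin{proposition}\label{model}
\begin{enumerate}
\item Every finitely generated, torsion free, virtually nilpotent group $\Gamma$ is the fundamental group of an infra-nilmanifold.
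\item Let $\Gamma\backslash N$ be an infra-nilmanifold and $\varphi$ an injective endomorphism of $\Gamma$ whose image has finite index. Then there is an $\alpha\in\Aff(N)$ with $\alpha\gamma=\varphi(\gamma)\alpha$ for all $\gamma\in\Gamma$.
\end{enumerate}
\end{proposition}

\noindent\underline{Proof:}
1. Take a nilpotent normal subgroup $\Lambda$ of finite index, with coset representatives $g_1=1,g_2,\ldots,g_m$, and embed $\Lambda$ as a uniform lattice in some $N$. The group $\Gamma$ acts by $(\gamma v)(g)=v(g\gamma)$ on the set of maps $v:\Gamma\to N$ satisfying $v(\lambda g)=\lambda v(g)$ for $\lambda\in\Lambda$. Evaluation at the $g_i$ identifies this set with $N'=N^m$. Each $\gamma$ acts by a permutation of the factors followed by a left translation, and $\lambda\in\Lambda$ acts as left translation by $\Delta(\lambda)=(g_i\lambda g_i^{-1})_i$. The extension $\Delta:N\to N'$ is injective, as its first coordinate is the identity.

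Lemma~\ref{coset} gives an invariant coset, which we identify with $N$ via $n\mapsto\Delta(n)x$. By (\ref{permute}), $\gamma$ acts on it by a map of the form $n\mapsto c_\gamma(n)n_\gamma$, which is affine, and $\Lambda$ acts by its own left translations. So the linear parts form a finite group $F$. The kernel of the action meets $\Lambda$ trivially, hence is finite, hence is trivial. Thus $\Gamma$ embeds in $N\semi F$, and it is discrete and uniform because $\Lambda$ is.

2. Let $\Lambda=\{\gamma\in\Gamma\cap N\mid\varphi(\gamma)\in N\}$, a normal subgroup of finite index in $\Gamma$. Both $\Lambda$ and $\varphi(\Lambda)$ are uniform lattices of $N$, so $\varphi|_\Lambda$ extends to some $\delta\in\Aut(N)$. Apply Lemma~\ref{coset} to the action $\gamma(x,y)=(\gamma x,\varphi(\gamma)y)$ on $N\times N$, with $\Delta(n)=(n,\delta(n))$. The invariant coset is the graph of a map $\alpha(n)=\delta(n)y_0$, which is affine. Invariance of this graph means that $\alpha\gamma=\varphi(\gamma)\alpha$. \qed

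\section{Groups of polynomial growth with a bounded chain of subgroups}

In a group with a fixed finite symmetric generating set, $|x|$ denotes word length and $B(r)=\{x\mid |x|\leq r\}$. Quotients are always generated by the images of the given generators. Polynomial growth means that $|B(r)|=O(r^D)$ for some integer $D\geq0$.

\begin{definition}
A bounded chain in a group $\Gamma$ is a sequence of subgroups $\Gamma=H_0\supseteq H_1\supseteq\cdots$ with trivial intersection, for which there is an integer $d$ with $[H_n:H_{n+1}]\leq d$ for all $n$.
\end{definition}

The $H_n$ need not be normal, and the indices between their normal cores need not be bounded. The point of the next proof is that it suffices to bound the subgroups with a given number of generators in the quotients of consecutive cores.

\begin{lemma}\label{quotient}
Let $\Gamma$ be an infinite group of polynomial growth with a bounded chain. There is an $\varepsilon>0$ such that, for arbitrarily large integers $r$, the group $\Gamma$ has a finite quotient $Q$ whose balls satisfy
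\begin{equation}\label{dense}
|B_Q(r)|\geq\varepsilon|Q|\qquad\mbox{and}\qquad B_Q(4r)\neq Q.
\end{equation}
\end{lemma}

\noindent\underline{Proof:}
Let $|B(r)|=O(r^D)$ and $K=13^{D+1}$. There are arbitrarily large integers $t$ with $|B(13t)|\leq K|B(t)|$, since otherwise the balls $B(13^jt)$ would grow too fast. Fix such a $t$ and put $r=2t$. Let $Y\subseteq B(12t)$ be maximal such that the sets $yB(t)$, $y\in Y$, are pairwise disjoint. Then
\[ |Y|\leq K\qquad\mbox{and}\qquad B(6r)\subseteq YB(r).\]

Let $C_n$ be the kernel of the action of $\Gamma$ on $\Gamma/H_n$. We have $C_0=\Gamma$, and $[\Gamma:C_n]$ is finite and tends to infinity. So we can choose $n$ with
\[ C_nB(4r)=\Gamma\qquad\mbox{and}\qquad C_{n+1}B(4r)\neq\Gamma.\]
Put $Q=\Gamma/C_{n+1}$. Then $B_Q(4r)\neq Q$.

Write each $y\in Y$ as an element of $C_n$ times an element of $B(4r)$. This gives a set $Z\subseteq C_n$ with $|Z|\leq K$ and $B(6r)\subseteq ZB(5r)$. Hence the set $\langle Z\rangle B(5r)$ is stable under right multiplication by the generators, and so
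\begin{equation}\label{cover}
\Gamma=\langle Z\rangle B(5r)=\langle Z\rangle YB(r).
\end{equation}

The group $C_n$ preserves each coset of $H_n$ and permutes the at most $d$ cosets of $H_{n+1}$ inside it. So $C_n/C_{n+1}$ embeds in a direct power of the symmetric group $S_d$, and the elements of the image of $\langle Z\rangle$ in $Q$ are separated by homomorphisms to $S_d$. This image is generated by at most $K$ elements, so it has at most $(d!)^K$ such homomorphisms. Its order is therefore at most $L=(d!)^{(d!)^K}$. Now (\ref{cover}) gives $|Q|\leq LK|B_Q(r)|$, and we take $\varepsilon=1/(LK)$. \qed

\begin{lemma}\label{spectral}
Let $r\geq1$ and let $Q$ be a finite group with a symmetric generating set, satisfying (\ref{dense}). Then $Q$ has a real representation of dimension at most $4/\varepsilon^4$ whose image has at least $\varepsilon^2r$ elements.
\end{lemma}

\noindent\underline{Proof:}
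Write ${\mathbb E}$ for the average over $Q$, and give $\R^Q$ the inner product $\langle v,w\rangle={\mathbb E}(vw)$. Put
\[ u(x)=\max\left(0,\,2-\frac{|x|}{r}\right),\qquad (Tv)(x)=\frac1{|Q|}\sum_{y\in Q}u(x^{-1}y)v(y).\]
The operator $T$ is symmetric and commutes with left translations. Let $A=B_Q(r)$ and $a=|A|/|Q|\geq\varepsilon$. On the constant functions, $T$ is multiplication by ${\mathbb E}u\geq a$. Let $\theta$ be an eigenvalue of largest modulus of $T$ on the functions of mean zero, and let $V$ be its eigenspace among these functions. Then $Q$ acts on $V$ by left translation.

Choose $g\in Q$ with $|g|>4r$. As $u(x^{-1}y)=0$ for $x\in gA$ and $y\in A$, we have
\[ 0=\langle T{\bf 1}_A,{\bf 1}_{gA}\rangle
=a^2\,{\mathbb E}u+\langle T({\bf 1}_A-a),{\bf 1}_{gA}-a\rangle\geq a^3-|\theta|a .\]
So $|\theta|\geq\varepsilon^2$. Since $\theta^2\dim V\leq{\rm tr}(T^2)={\mathbb E}(u^2)\leq4$, we get $\dim V\leq4/\varepsilon^4$.

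Let $P$ be the image of $Q$ in $\GL(V)$ and take $v\in V$ of norm 1. The function $v$ is constant on the cosets of the kernel of $Q\to P$, so it is a function on $P$. For every generator $s$ we have $|u(s^{-1}z)-u(z)|\leq1/r$ for all $z$, and therefore
\[ |v(xs)-v(x)|=\frac{|Tv(xs)-Tv(x)|}{|\theta|}\leq\frac{{\mathbb E}|v|}{|\theta|r}\leq\frac1{\varepsilon^2r}.\]
Having mean 0 and norm 1, the function $v$ takes two values which differ by at least 1. Any two points of the Cayley graph of $P$ are joined by a path with fewer than $|P|$ edges. Hence $|P|\geq\varepsilon^2r$. \qed

\medskip

We now need the other two classical results. Jordan's theorem (\cite[\S 36]{cr}) says that every finite subgroup of $\GL_k(\R)$ has an abelian subgroup whose index is bounded in terms of $k$ alone. Wolf's theorem (\cite[Theorem 4.3]{wolf}) says that a polycyclic group of polynomial growth is virtually nilpotent. Recall also that a finitely generated group has only finitely many subgroups of each finite index.

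\begin{theorem}\label{nilpotent}
A finitely generated group $\Gamma$ of polynomial growth with a bounded chain is virtually nilpotent.
\end{theorem}

\noindent\underline{Proof:}
We use induction on $D$, where $|B(r)|=O(r^D)$. We may assume that $\Gamma$ is infinite, so that $D\geq1$. By Lemmas~\ref{quotient} and~\ref{spectral}, $\Gamma$ has representations of bounded dimension with arbitrarily large finite image. By Jordan's theorem, it has subgroups of bounded index with arbitrarily large abelian quotients. There are only finitely many such subgroups, so one of them, say $\Gamma_1$, has infinite abelianization. Hence $\Gamma_1=\Lambda\semi\langle t\rangle$ with $\langle t\rangle\cong\Z$.

The group $\Gamma_1$ is generated by $t$ and finitely many elements $b\in\Lambda$, and their conjugates $b_i=t^ibt^{-i}$ ($i\in\Z$) generate $\Lambda$. For each $b$, the $2^m$ products $b_0^{e_0}\cdots b_{m-1}^{e_{m-1}}$ with $e_i\in\{0,1\}$ have length $O(m^2)$, so for large $m$ two of them coincide. If $j$ is the last position where their exponents differ, then $b_j\in\langle b_0,\ldots,b_{j-1}\rangle$. Conjugating repeatedly by $t$, we see that this subgroup contains all $b_i$ with $i\geq0$. The same argument applies with $t^{-1}$ in place of $t$. So $\Lambda$ is finitely generated.

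The sets $t^iB_\Lambda(r)$, $1\leq i\leq r$, are disjoint and lie in a ball of radius $O(r)$ in $\Gamma$, so $|B_\Lambda(r)|=O(r^{D-1})$. The groups $H_n\cap\Lambda$ form a bounded chain in $\Lambda$. By induction, $\Lambda$ has a nilpotent subgroup $\Lambda_0$ of finite index, which we may take to be characteristic. Then $\Lambda_0\semi\langle t\rangle$ is polycyclic and of finite index in $\Gamma$, and Wolf's theorem completes the proof. \qed

\section{An affine model for an expanding map}

Let $M$ be a compact connected Riemannian manifold without boundary. A $C^1$ map $f:M\to M$ is expanding if there are constants $C>0$ and $\mu>1$ with $\|Df^n(v)\|\geq C^{-1}\mu^n\|v\|$ for all tangent vectors $v$ and all $n\geq0$. Such a map is a covering with a finite number $d$ of sheets.

Let $\tilde M$ be the universal cover and $\Gamma\cong\Pi_1(M)$ its group of covering transformations. Fix a lift $\tilde f$ of $f$. It is a diffeomorphism, and $\varphi(\gamma)=\tilde f\gamma\tilde f^{-1}$ defines an injective endomorphism of $\Gamma$ whose image has index $d$. The map $\tilde f^{-n}$ is $C\mu^{-n}$-Lipschitz. By the contraction principle $\tilde f$ has a fixed point $o$, and $\tilde f^{-n}\to o$ uniformly on bounded sets.

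\begin{lemma}\label{basic}
The group $\Gamma$ is torsion free and has polynomial growth, and the subgroups $\varphi^n(\Gamma)$ form a bounded chain.
\end{lemma}

\noindent\underline{Proof:}
Each compact subset of $\tilde M$ is carried into a coordinate ball around $o$ by one of the diffeomorphisms $\tilde f^{-n}$. So all homotopy groups of $\tilde M$ vanish. Thus $M$ is a finite dimensional $K(\Gamma,1)$, and $\Gamma$ is torsion free (\cite[Proposition 2.45]{hatcher}).

The ball of radius $\mu^n$ around $o$ lies in the image under $\tilde f^n$ of the ball of radius $C$. Its volume is therefore $O(J^n)$, where $J=\max|\det Df|$, and so volume in $\tilde M$ grows polynomially. The points $\gamma o$ with $|\gamma|\leq r$ are at distance $O(r)$ from $o$ and are the centres of disjoint balls of a fixed volume. Hence $\Gamma$ has polynomial growth.

We have $[\varphi^n(\Gamma):\varphi^{n+1}(\Gamma)]=d$. Suppose that for every $n$ we can write $\gamma=\varphi^n(\gamma_n)$ with $\gamma_n\in\Gamma$. Then $\gamma_no=\tilde f^{-n}(\gamma o)\to o$. So $\gamma_n=1$ for large $n$, and $\gamma=1$. \qed

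\begin{lemma}\label{conj}
Let $\Gamma$ act freely, properly discontinuously and cocompactly by isometries on connected Riemannian manifolds $X$ and $Y$. Let $p:X\to X$ and $q:Y\to Y$ be homeomorphisms with $p\gamma=\varphi(\gamma)p$ and $q\gamma=\varphi(\gamma)q$ for all $\gamma\in\Gamma$. Assume that there are $C>0$ and $\mu>1$ such that $p^{-n}$ is $C\mu^{-n}$-Lipschitz for all $n\geq 0$. Then there is a unique continuous $\Gamma$-equivariant map $h:Y\to X$ with $hq=ph$, and this map is proper.
\end{lemma}

\noindent\underline{Proof:}
Let ${\cal E}$ be the set of all equivariant maps $Y\to X$, continuous or not, which send bounded sets to bounded sets. Choose a bounded set $\Omega\subseteq Y$ containing exactly one point of each orbit. A constant map on $\Omega$ extends to an element of ${\cal E}$, so ${\cal E}$ is not empty. For $k,k'\in{\cal E}$ the function $\dist(k(y),k'(y))$ is $\Gamma$-invariant, hence bounded, and its supremum is a complete metric on ${\cal E}$. The operator $k\mapsto p^{-1}kq$ preserves ${\cal E}$, and its $n$-th iterate is $C\mu^{-n}$-Lipschitz. It therefore has a unique fixed point $h$. As ${\cal E}$ contains all continuous equivariant maps, this proves uniqueness.

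By equivariance and cocompactness, there is an $R$ such that $\dist(y,y')\leq1$ implies $\dist(h(y),h(y'))\leq R$. Since $h=p^{-n}hq^n$, we get $\dist(h(y),h(y'))\leq C\mu^{-n}R$ whenever $\dist(q^n(y),q^n(y'))\leq1$. So $h$ is continuous. It is proper because a compact set meets $h(\gamma\Omega)=\gamma h(\Omega)$ for only finitely many $\gamma$. \qed

\medskip

We can now prove the main theorem of \cite{dekimpe}.

\begin{theorem}\label{main}
If $f$ is an expanding map of a compact manifold $M$, then $\Pi_1(M)$ is the fundamental group of an infra-nilmanifold. Moreover, every infra-nilmanifold whose fundamental group is isomorphic to $\Pi_1(M)$ has an expanding affine endomorphism which is topologically conjugate to $f$.
\end{theorem}

\noindent\underline{Proof:}
The first claim follows from Lemma~\ref{basic}, Theorem~\ref{nilpotent} and the first part of Proposition~\ref{model}.

Take any infra-nilmanifold as in the second claim and identify its fundamental group with $\Gamma$, so that it is $\Gamma\backslash N$. The second part of Proposition~\ref{model} gives $\alpha\in\Aff(N)$ with $\alpha\gamma=\varphi(\gamma)\alpha$ for all $\gamma$. Lemma~\ref{conj} gives a proper, continuous, equivariant map $h:N\to\tilde M$ with $h\alpha=\tilde fh$.

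Let $\delta$ be the linear part of $\alpha$ and $\delta_\ast$ its differential on the Lie algebra. Let $U\subseteq N$ be the preimage under $h$ of the closed unit ball around $o$, which is a compact set. For each $x\in N$ we have $h(\alpha^{-n}(x))=\tilde f^{-n}(h(x))\to o$, so $\alpha^{-n}(x)\in U$ for large $n$. Hence
\[ \delta^{-n}(x)=(\alpha^{-n}(1))^{-1}\,\alpha^{-n}(x)\in U^{-1}U\qquad\mbox{for large }n.\]
Taking $x=\exp(tv)$, we see that $t\,\delta_\ast^{-n}(v)$ eventually lies in the compact set $\log(U^{-1}U)$, for every $t>0$ and every vector $v$. So $\delta_\ast^{-n}(v)\to0$. Therefore all eigenvalues of $\delta_\ast$ have modulus $>1$, and $\|\delta_\ast^{-n}\|$ decays exponentially. Since the metric is left invariant, the differential of $\alpha^{-n}$ has norm $\|\delta_\ast^{-n}\|$ at every point. Thus $\bar\alpha$ is expanding.

Now Lemma~\ref{conj} also applies in the opposite direction and gives a continuous equivariant map $h':\tilde M\to N$ with $h'\tilde f=\alpha h'$. The equivariant maps $hh'$ and $h'h$ commute with $\tilde f$ and $\alpha$ respectively. By the uniqueness in Lemma~\ref{conj}, both are the identity. So $h$ descends to a homeomorphism $\bar h:\Gamma\backslash N\to M$ with $\bar h\bar\alpha=f\bar h$. \qed

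\medskip

As observed in \cite{dekimpe}, Gromov's formulation follows if the infra-nilmanifold is allowed to depend on $f$.

\begin{corollary}
Every expanding map of a compact manifold is topologically conjugate to an expanding map of an infra-nilmanifold $\Gamma'\backslash N$ which is induced by an automorphism of $N$.
\end{corollary}

\noindent\underline{Proof:}
In the proof above, $\alpha$ fixes $x_0=h^{-1}(o)$, so $x_0^{-1}\alpha x_0=\delta$ in $\Aff(N)$. Put $\Gamma'=x_0^{-1}\Gamma x_0$. Left translation by $x_0$ induces an isometry $\Gamma'\backslash N\to\Gamma\backslash N$ which conjugates $\bar\delta$ to $\bar\alpha$. \qed

\medskip

In conclusion, we note that the bounded chain enters the argument only through Lemma~\ref{quotient}. A general group of polynomial growth is not known in advance to have any nontrivial finite quotient, so the method does not prove the full growth theorem. An expanding map supplies the quotients, and this is why its classification admits a simpler proof.

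\end{document}
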